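\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{con}{Conjecture}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof}\ \ }
\def\qed{~~\vrule height8pt width4pt depth0pt}
\def\ex{{\bf E}}
\def\pr{{\bf P}}
\def\eps{\epsilon}
\def\no{\noindent}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}

\begin{document}
\title{Circles with prime sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A prime circle is a cyclic ordering of $1,\ldots,N$ in which all neighbouring
sums are prime. Filz asked in 1982 whether one exists for every even $N$. We
prove that one exists for all sufficiently large even $N$, and find the number of
prime circles asymptotically. It is $(\kappa+o(1))N^{-3/2}$ times the square of
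the number of ways to split $1,\ldots,N$ into pairs with prime sums, where
$\kappa\approx2.634$. The proof uses a determinant formula for the number of
Hamilton cycles in a digraph whose density may tend to zero. Kenney's prime
pyramid problem is also solved for all large $N$.
\end{abstract}

\no{\small AMS Classifications: 05A16, 05C45, 11P32, 15A15}

\section{Results}

Let $G_N$ be the graph on $\{1,\ldots,N\}$ in which two numbers are adjacent when
their sum is prime. A {\em prime circle} is a Hamilton cycle of $G_N$, a {\em
prime row} is a Hamilton path, and a {\em prime pairing} is a perfect matching.
Every edge joins an odd number to an even one, so circles and pairings require $N$
to be even. Write $C(N)$ for the number of prime circles, up to rotation and
reflection, and $M(N)$ for the number of prime pairings.

Filz~\cite{F} asked whether a prime circle exists for every even $N$. Kenney's
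prime pyramid problem asks, for every $N$, for a prime row that starts at 1 and
ends at $N$. Both problems are recorded by Guy~\cite[C1]{G}. Greenfield and
Greenfield~\cite{GG} deduced from Bertrand's postulate that $M(N)>0$ for even $N$.
The strongest earlier result on circles known to us is that of Chen, Fu and
Guo~\cite{CFG}, who used bounded gaps between primes to show that $C(N)>0$ for
infinitely many $N$. Their construction requires $N$ to be a difference of two
primes, and this is not known for all large even $N$.

Here we solve both problems for all sufficiently large $N$, by counting. The idea
comes from Wormald's work on tournaments~\cite{W}. He expands each vertex of a
small regular template into a large set, cuts a Hamilton cycle into a forest of
paths, and counts the ways of joining the paths with a generating function for
closed walks. The count differs from the random one by a constant, which is read
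from a determinant attached to the template. The graph $G_N$ also has a template:
for $W$ a product of small primes, it imitates the expansion of the graph on
residues mod $W$ in which two residues are adjacent when their sum is a unit. But
it does so only approximately, and its density tends to zero. We therefore need a
form of the calculation that allows a growing number of eigenvalues to contribute.

For an $n\times n$ matrix $B$, let $\per B=\sum_\sigma\prod_iB_{i\sigma(i)}$, and
let $\cyc B$ be the same sum restricted to permutations $\sigma$ with a single
cycle. Let $J$ be the matrix with all entries $1/n$, and write $\|\cdot\|$ and
$\|\cdot\|_F$ for the operator and Frobenius norms. Throughout, $0<\eps<1/3$ is
fixed and $L\ge3$ may depend on $n$. Call $P$ {\em $(L,\eps)$-flat} if it is doubly
stochastic, its entries are at most $L/n$, and $Q=P-J$ satisfies $\|Q\|\le1-\eps$.
For such a matrix put
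$$D(P)=\det(I-Q^TQ).$$

\begin{thm}\label{t:matrix}
Let $L\le n^{1/3-\eps}$. As $n\to\infty$, uniformly over $(L,\eps)$-flat matrices $P$,
$$\per P\sim\frac{n!}{n^n}\,\frac1{\sqrt{D(P)}},\qquad
\cyc P\sim\frac{(n-1)!}{n^n}\,\frac{\det(I-Q)}{\sqrt{D(P)}}.$$
\end{thm}

For bounded $L$ the first formula is due to McCullagh~\cite{M}. Divoux and
Wang~\cite{DW} reproved it, and derived a formula of the second kind for bounded
$L$, in their solution of the tournament problem of~\cite{W}. The primes require
$L$ of order $\log n$. All proofs are deferred to Section~2.

A {\em scaling} of a nonnegative matrix $A$ is a doubly stochastic matrix of the
form $(A_{ij}e^{a_i+b_j})$. For a bipartite graph $G$ with classes of equal size,
let $h(G)$ be the maximum of $-\sum P_{ij}\log P_{ij}$ over the doubly stochastic
matrices $P$ supported on its edges. In a bipartite graph the determinants in the
count of Hamilton cycles cancel.

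\begin{thm}\label{t:bip}
Let $G$ be a bipartite graph with $m$ vertices in each class. Suppose that its
$m\times m$ biadjacency matrix has an $(L,\eps)$-flat scaling $P$ with
$L\le\log^2m$. As $m\to\infty$, the numbers of Hamilton cycles and of perfect
matchings in $G$ are asymptotic, respectively, to
$$\pi\,e^{2h(G)-2m}\qquad\mbox{and}\qquad\sqrt{2\pi m/D(P)}\;e^{h(G)-m}.$$
\end{thm}

Our main result comes from applying this to $G_N$. With $\varphi$ denoting Euler's
function, define
\begin{equation}\label{kappa}
\Delta=\prod_q\left(\bigl(1-\varphi(q)^{-2}\bigr)e^{\varphi(q)^{-2}}\right)^{\varphi(q)},
\qquad\kappa=\tfrac12e^{7/4}\Delta,
\end{equation}
where the product is over odd squarefree $q>1$.

\begin{thm}\label{t:circles}
Prime circles exist for all sufficiently large even $N$. As $N\to\infty$ through
even values,
$$C(N)\sim\pi\,e^{2h(G_N)-N}\sim\kappa\,N^{-3/2}M(N)^2$$
and
$$\log C(N)=N\log\frac N{e\log N}+\left(\tfrac32-2\log2+o(1)\right)\frac N{\log N}.$$
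\end{thm}

\no{\bf Notes\ } The template mod $W$ accounts for the factors of $\Delta$ with
$q\mid W$. The table gives the value obtained for $\kappa$, to three decimal
places, when only these factors are kept.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$W$&2&6&30&210&limit\\ \hline\hline
$\kappa$&2.877&2.668&2.644&2.637&2.634\\ \hline
\end{tabular}
\end{center}
Entropy was introduced into the counting of Hamilton cycles by Cuckler and
Kahn~\cite{CK}, who treated Dirac graphs to within a factor $e^{o(n)}$.
Krivelevich~\cite{K} obtained the same accuracy for pseudorandom graphs.
Theorem~\ref{t:matrix} gives accuracy $1+o(1)$ for every $d$-regular digraph with
$d\ge n^{2/3+\eps}$ and second singular value at most $(1-\eps)d$.
\smallskip

The same tools give considerable freedom in choosing the arrangement. Part (a)
below is an analogue of Fink's theorem~\cite{Fi} on matchings in the hypercube.

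\begin{thm}\label{t:rows}
The following hold for all sufficiently large $N$.

{\rm(a)} Let $N$ be even, and pair the odd numbers in $\{1,\ldots,N\}$ with the even
ones in any way. Then the numbers can be arranged in a circle so that partners are
neighbours and all other neighbouring sums are prime.

{\rm(b)} Let $u\ne v$ be in $\{1,\ldots,N\}$, of opposite parity if $N$ is even, and
both odd if $N$ is odd. Then there is a prime row from $u$ to $v$.
\end{thm}

The parity conditions in (b) are necessary. The case $u=1$, $v=N$ is Kenney's
problem.

\bigskip
\no{\bf Concluding Remarks and Conjectures}
\smallskip

We obtain no explicit threshold for $N$, and the use of the Siegel--Walfisz theorem
makes ours ineffective. So the questions of Filz and Kenney remain open for
finitely many $N$.

The second singular value of the biadjacency matrix of $G_N$ is asymptotically half
the first, because of the prime 3. This puts $G_N$ outside the scope of the
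spectral criterion in~\cite{DMMPS}, which requires a large ratio. Methods of that
kind might be adapted to prove existence, but they do not count to within a factor
$1+o(1)$.

The exponent $1/3$ in Theorem~\ref{t:matrix} is forced only by the crude bound in
Lemma~\ref{l:crude}. The first terms that we discard are of order about $L^2/n$,
which suggests the following.

\begin{con}
Theorem~\ref{t:matrix} holds for $L\le n^{1/2-\eps}$.
\end{con}

\section{Proofs}

Implied constants, and constants denoted $c$, may depend on $\eps$ and may change
from line to line. Until Theorem~\ref{t:matrix} is proved, $P$ satisfies its
hypotheses. Put $\lambda=1-\eps$ and $\rho=\lambda^{-\eps}$, so that $1<\rho<1/\lambda$.
The matrix $Q$ has zero row and column sums and entries of modulus at most $L/n$.
Each of its rows and columns has squared length at most $L/n$. Hence, for $k\ge1$,
\begin{equation}\label{traces}
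\|Q\|_F^2\le L,\qquad|\tr Q^k|\le L\lambda^{k-2},\qquad\tr(Q^TQ)^k\le L\lambda^{2k-2}.
\end{equation}
We treat the two formulae together, using an index $\alpha\in\{0,1\}$. Define
$$\Phi_1(s)=\frac{n^n}{n!}\per(J+sQ),\qquad\Phi_0(s)=\frac{n^n}{(n-1)!}\cyc(J+sQ),$$
$$U_\alpha(s)=\sum_{k\ge1}\frac{s^{2k}}{2k}\tr(Q^TQ)^k-(1-\alpha)\sum_{k\ge1}\frac{s^k}k\tr Q^k.$$
Theorem~\ref{t:matrix} says that $\Phi_\alpha(1)\sim\exp U_\alpha(1)$.
By~\eqref{traces}, $U_\alpha$ and its derivative are $O(L)$ on $|s|\le\rho$.

Our first lemma will dispose of the high coefficients of $\Phi_\alpha$. It uses a
Gaussian representation of the permanent, as in~\cite{DW}, and an identity going
back to Goulden and Jackson~\cite{GJ}.

\begin{lemma}\label{l:crude}
For complex $|s|\le\rho$ we have $|\Phi_\alpha(s)|\le\exp(c\sqrt{nL})$.
\end{lemma}
\proof
Let $H$ be a complex $k\times k$ matrix with singular value decomposition
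$V_1\Sigma V_2^*$ and singular values $\tau_1\ge\cdots\ge\tau_k$. Let $\zeta$ be a
standard complex Gaussian vector, and put $\xi=V_1\Sigma^{1/2}\zeta$ and
$\eta=V_2\Sigma^{1/2}\zeta$. Wick's formula gives $\per H=\ex\prod_i\xi_i\bar\eta_i$.
Both $\xi$ and $\eta$ have squared length $\sum\tau_i|\zeta_i|^2$. By the inequality
of arithmetic and geometric means,
$$|\per H|\le k^{-k}\,\ex\Bigl(\sum_i\tau_i|\zeta_i|^2\Bigr)^k
=\frac{k!}{k^k}\sum_{j_1+\cdots+j_k=k}\tau_1^{j_1}\cdots\tau_k^{j_k}.$$
If $\tau_1\le1$ and $\tau_2<1$, the last sum is at most $\prod_{i\ge2}(1-\tau_i)^{-1}$.

Now put $B=J+sQ$. Its largest singular value is 1. The others are at most
$\rho\lambda<1$, and their sum is at most $\rho\sqrt n\|Q\|_F\le\rho\sqrt{nL}$. Passing
to a submatrix does not increase any singular value, and $k!\,e^k/k^k$ increases with
$k$. So the principal submatrix on the complement of any set $S$ satisfies
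\begin{equation}\label{subper}
|\per B[S^c]|\le e^{|S|}\frac{n!}{n^n}\exp(c\sqrt{nL}).
\end{equation}
Taking $S=\emptyset$ settles the case $\alpha=1$. For $\alpha=0$ we use
$$\cyc B=\sum_{S\ni1}(-1)^{|S|-1}\det B[S]\,\per B[S^c].$$
To check this, note that a permutation with $j$ cycles receives the total
coefficient $(1-1)^{j-1}$ on the right. The minors $\det B[S]$ with $|S|=k$ are the
diagonal entries of the $k$th compound matrix of $B$. The sum of their moduli is
thus at most the sum of the singular values of that matrix. Hence
$$\sum_Se^{|S|}|\det B[S]|\le\prod_i\bigl(1+e\tau_i(B)\bigr)\le\exp(c\sqrt{nL}).$$
With~\eqref{subper}, this proves the lemma. \qed
\medskip

Let ${\cal F}_1$ be the family of arc sets on $\{1,\ldots,n\}$, loops allowed, in which
all indegrees and outdegrees are at most 1. Let ${\cal F}_0$ consist of the members
with no directed cycle, that is, the forests of directed paths. Put
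$$Z_\alpha(s)=\sum_{F\in{\cal F}_\alpha}s^{|F|}\prod_{ij\in F}Q_{ij}=\sum_ra_rs^r.$$
A member of ${\cal F}_1$ with $r$ arcs lies in $(n-r)!$ permutations. A forest with $r$
arcs has $n-r$ paths, counting trivial ones, and these can be joined into a Hamilton
cycle in $(n-r-1)!$ ways. So with $\nu=n-1+\alpha$ we have, for $r<n$,
\begin{equation}\label{coeff}
[s^r]\Phi_\alpha(s)=a_rw_r,\qquad w_r=\frac{n^r(\nu-r)!}{\nu!}.
\end{equation}
The next lemma says that closed walks account for nearly all of $\log Z_\alpha$.
Expansion over partitions is also the method of~\cite{M}. What we need in addition
is a bound that holds up to a high order.

\begin{lemma}\label{l:log}
Write $\log Z_\alpha(s)=U_\alpha(s)+\sum_rE_rs^r$ as formal power series. If
$R=O(\sqrt{nL})$, then $\sum_{r\le R}|E_r|\rho^r=o(1)$.
\end{lemma}
\proof
Take $r$ labelled arcs. A {\em diagram} $\Gamma$ is a partition of their $2r$ ends into
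blocks, regarded as the vertices of a directed multigraph. Let $\hom\Gamma$ be the
sum, over all maps $\psi$ from the vertices to $\{1,\ldots,n\}$, of the product of
$Q_{\psi(x)\psi(y)}$ over the arcs $xy$. Let $\inj\Gamma$ be the same sum over injective
maps. Then $r!\,a_r$ is the sum of $\inj\Gamma$ over the diagrams with indegrees and
outdegrees at most 1 and, if $\alpha=0$, with no directed cycle.

M\"obius inversion on the lattice of partitions turns this into
$r!\,a_r=\sum_\Gamma\gamma(\Gamma)\hom\Gamma$, summed over all diagrams, where $\gamma$ is as
follows. At each vertex choose some disjoint {\em links}, each joining a head to a
tail at that vertex. If $\alpha=0$, forbid choices in which linked arcs form a closed
trail. A vertex of degree $d$ with $j$ links has weight $(-1)^{d-j-1}(d-j-1)!$. Then
$\gamma(\Gamma)$ is the sum, over the permitted choices, of the product of these weights.
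Both $\gamma$ and $\hom$ are multiplicative over components, so the exponential formula
gives
\begin{equation}\label{connected}
\log Z_\alpha(s)=\sum_{r\ge1}\frac{s^r}{r!}\sum_{\Gamma\ {\rm connected}}\gamma(\Gamma)\hom\Gamma.
\end{equation}
If $\Gamma$ has a vertex of degree 1, then $\hom\Gamma=0$. Call a vertex of degree 2 {\em
straight} if it has one head and one tail, and {\em turning} otherwise. A turning
vertex has weight $-1$. A straight vertex has weight 1 if linked and $-1$ if not.

Suppose first that all degrees are 2, so that $\Gamma$ is a cycle. If it has vertices of
both kinds, then $\gamma(\Gamma)=0$. If all vertices are straight, then
$\gamma(\Gamma)=-(1-\alpha)$ and $\hom\Gamma=\tr Q^r$, and there are $(r-1)!$ such diagrams. If
all are turning, then $r$ is even, $\gamma(\Gamma)=1$ and $\hom\Gamma=\tr(Q^TQ)^{r/2}$, and
again there are $(r-1)!$ diagrams. So the cycles contribute exactly $U_\alpha(s)$.

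Every remaining diagram has $v\ge1$ {\em branch vertices}, of degree at least 3. They
are joined by $t$ {\em threads}, which are paths, possibly closed, whose inner vertices
have degree 2. Put $g=t-v$. Since $2t\ge3v$, we have $g\ge1$, $v\le2g$ and $t\le3g$.
Also $g\le r$.

We first bound $\gamma(\Gamma)$. No closed trail of linked arcs uses a thread that has a
turning vertex. If such a thread also has a straight vertex, then changing the choice
at that vertex reverses the sign, and $\gamma(\Gamma)=0$. We may therefore assume that each
thread has inner vertices of one kind only. This leaves at most four orientations for
a thread of given length. In a thread with straight inner vertices, whether a choice
is permitted depends only on whether all of them are linked. Linking all of them has
weight 1, and the other choices have total weight $-1$. At a branch vertex with $p$
heads and $d-p$ tails, the moduli of the weights sum to
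$$\sum_j\binom pj\binom{d-p}jj!\,(d-j-1)!\le2^dd!.$$
Thus $|\gamma(\Gamma)|\le8^t\prod d!$, the product being over the degrees of the branch
vertices.

Next we bound $\hom\Gamma$. Summing over the inner vertices of a thread of length $\ell$
gives a product of $\ell$ matrices, each equal to $Q$ or $Q^T$. The entries of this
product have modulus at most $(L/n)\lambda^{\ell-2}$. The product is a doubly stochastic
matrix minus $J$, and its rows and columns have length at most
$\sqrt{L/n}\,\lambda^{\ell-1}$. So the moduli in any row or column sum to at most
$$\min\{2,\sqrt L\,\lambda^{\ell-1}\}\le2L^\eps\lambda^{2\eps(\ell-1)}.$$
Choose $v-1$ threads forming a spanning tree on the branch vertices. Use the last
bound for these, and the bound on entries for the other $g+1$ threads. The root of the
tree has $n$ possible images. Multiplying by $\rho^r$ and summing over the lengths of
all threads gives at most
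\begin{equation}\label{hombound}
n\,(cL^\eps)^{v-1}(cL/n)^{g+1}.
\end{equation}

It remains to count diagrams. Number the threads, which can be done in $t!$ ways, and
fix a direction of travel along each. The diagram is then determined by the lengths and
orientations of the threads, a partition of their $2t$ ends into $v$ blocks, and one of
$r!$ labellings of the arcs. We choose the spanning tree as a function of the partition
alone. The sum of $\prod d!$ over the partitions is
$\binom{2t-1}{v-1}(2t)!/v!$. So the factor by which~\eqref{hombound} must be multiplied
is at most
$$\frac{8^t\,4^t}{t!}\binom{2t-1}{v-1}\frac{(2t)!}{v!}\le c^t\,\frac{t!}{v!}\le(cg)^g.$$
Put $x=L^{1+2\eps}/n$. Summing over $v\le2g$ and $g\le R$ gives
$$\sum_{r\le R}|E_r|\rho^r\le L\sum_{1\le g\le R}(cgx)^g.$$
As $L\le n^{1/3-\eps}$, we have $Rx=O(L^{3/2+2\eps}n^{-1/2})=o(1)$. Hence the right side
is $O(Lx)=o(1)$. \qed

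\bigskip
\no{\bf Proof of Theorem~\ref{t:matrix}\ }
Since $U_\alpha(1)=O(L)$, an error of size $e^{-\omega L}$ with $\omega\to\infty$ is negligible.
Take $R=\lceil c_1\sqrt{nL}\,\rceil$ for a large constant $c_1$, and note that $R/L\to\infty$
and $R=o(n)$. By Lemma~\ref{l:crude} and Cauchy's estimate, the coefficients of
$\Phi_\alpha$ beyond $s^R$ have negligible sum.

As in~\cite{DW}, let $T$ have density $t^\nu e^{-t}/\nu!$ on $t>0$, and put $X=n/T$, so that
$w_r=\ex X^r$. By~\eqref{coeff}, it suffices to estimate $\ex\,p(X)$, where
$p(s)=\sum_{r\le R}a_rs^r$. The function
$$\Psi(s)=\exp\Bigl(U_\alpha(s)+\sum_{r\le R}E_rs^r\Bigr)$$
agrees with $Z_\alpha$ up to the term in $s^R$. By Lemma~\ref{l:log} it has modulus at most
$e^{O(L)}$ on $|s|\le\rho$, so its $r$th coefficient has modulus at most $e^{O(L)}\rho^{-r}$.
In particular $p(s)-\Psi(s)$ is negligible for $0\le s\le\sqrt\rho$.

Let $\cal E$ be the event $X\le\sqrt\rho$. Its complement has probability at most
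$e^{-cn}$, with $c>0$. For $r\le R$ we have $w_{2r}=\exp O(r^2/n)\le e^{O(L)}$. By the
Cauchy--Schwarz inequality, the contribution to $\ex\,p(X)$ from outside $\cal E$ is
negligible.

On $\cal E$, Lemma~\ref{l:log} and the bound on $U_\alpha'$ give
$$\log\Psi(X)=U_\alpha(1)+O(L|T/n-1|)+o(1).$$
The variable $T$ has mean and variance $\nu+1$, and $L=o(\sqrt n)$, so the error tends to 0
in probability. Moreover $\ex\exp(\pm cL(T/n-1))=\exp O(L^2/n)$ is bounded for every fixed
$c$, which gives uniform integrability. Hence $\ex[\Psi(X);{\cal E}]\sim\exp U_\alpha(1)$. \qed

\bigskip
For the remaining theorems we must produce scalings. The next lemma is a quantitative
form of Sinkhorn's theorem. A result with the same purpose is used in~\cite{DW}.

\begin{lemma}\label{l:scale}
Let $A$ be a nonnegative $n\times n$ matrix with entries at most $L/n$, with
$\|A-J\|\le1-\eps$, and with all row and column sums within $\delta$ of 1. If
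$\delta\log^2L$ is sufficiently small, then $A$ has a $(2L,\eps/2)$-flat scaling
$(A_{ij}e^{a_i+b_j})$ in which all $a_i$ and $b_j$ are $O(\delta\log L)$.
\end{lemma}
\proof
Let the row sums be $1-x_i$ and the column sums $1-y_j$. Adding
$(x_i+y_j)/n-\sum_kx_k/n^2$ to the $(i,j)$ entry gives a matrix $A_0$ with all row and
column sums 1. No entry has changed by more than $3\delta/n$. For a matrix $B$ write
$\hat B=\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$, and let $\|\cdot\|_\infty$
denote the maximum norm and the associated matrix norm.

Put $H=\hat A_0-\hat J$. Then $H^\ell=\hat A_0^\ell-\hat J^\ell$ for $\ell\ge1$, and so
$\|H^\ell\|_\infty\le(1+4\delta)^\ell+1$. Also $\|H\|\le1-\eps/2$, and the rows of $H$ have length
$O(L/\sqrt n)$, so $\|H^\ell\|_\infty=O(L(1-\eps/2)^\ell)$. Using the first bound for
$\ell\le c\log L$ and the second thereafter, we get $\sum_\ell\|H^\ell\|_\infty=O(\log L)$.

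Let $\cal U$ be the space of vectors $u=(a,b)$ with $\sum a_i=\sum b_j$. The matrix
$I+\hat A_0$ doubles the constant vectors, and acts as $I+H$ on vectors for which both sums
vanish. It therefore has an inverse on $\cal U$ of norm $K=O(\log L)$. Define
$$F(u)_i=e^{u_i}\sum_j\hat A_{ij}e^{u_j}-1.$$
Then $F(u)\in\cal U$, and for $\|u\|_\infty\le1$,
$$\|F(u)-(I+\hat A_0)u\|_\infty\le c(\delta+\|u\|_\infty^2).$$
If $4c^2K^2\delta\le1$, the map $u\mapsto u-(I+\hat A_0)^{-1}F(u)$ sends the ball of radius
$2cK\delta$ in $\cal U$ into itself. Brouwer's theorem gives a zero of $F$ in this ball, and
this is the required scaling. It changes each entry of $A$ by a factor $1+O(\delta\log L)$, and
so changes $A$ by $O(\delta\log L)$ in operator norm. Flatness follows. \qed

\begin{lemma}\label{l:minor}
Let $P$ be an $(L,\eps)$-flat $m\times m$ matrix with $L\le\log^2m$. Obtain $P'$ by deleting
$s\le m^{1/10}$ rows and $s$ columns. If $m$ is large, then $P'$ has a $(2L,\eps/4)$-flat
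scaling, and $\per P'\le2\per P$.
\end{lemma}
\proof
Put $m'=m-s$, and let $J'$ be the matrix $J$ of order $m'$. The row and column sums of $P'$ are
within $sL/m$ of 1, and $\|P'-J'\|\le\|Q\|+s/m$. Lemma~\ref{l:scale} gives the scaling
$P''=(P'_{ij}e^{a_i+b_j})$.

Extend $P''-J'$ by zeros to an $m\times m$ matrix $Q''$. The deleted rows and columns of $Q$
have total squared length at most $2sL/m$, and $a_i,b_j=O(sL\log L/m)$. It follows that
$\|Q''-Q\|_F=O(m^{-1/3})$. On the segment from $Q$ to $Q''$, the gradient of
$B\mapsto\log\det(I-B^TB)$ has Frobenius norm $O(\sqrt L)$. So $D(P'')\sim D(P)$, and
Theorem~\ref{t:matrix} gives $\per P''\le(1+o(1))e^s\per P$.

Let $y$ be the sum of the entries of $P'$, so that $y\le m-2s+s^2L/m$. Put
$z=\sum a_i+\sum b_j$. Jensen's inequality gives
$y=\sum P''_{ij}e^{-a_i-b_j}\ge m'e^{-z/m'}$. Hence $e^{-z}\le e^{y-m'}\le e^{-s+o(1)}$. Since
$\per P'=e^{-z}\per P''$, the lemma follows. \qed

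\bigskip
\no{\bf Proof of Theorem~\ref{t:bip}\ }
On the edges of $G$ we have $P_{ij}=e^{a_i+b_j}$. For any doubly stochastic $P'$ supported on
the edges,
$$-\sum P'_{ij}\log P'_{ij}\le-\sum P'_{ij}\log P_{ij}=-\sum a_i-\sum b_j,$$
with equality for $P'=P$. Thus the right side is $h=h(G)$. Every perfect matching has weight
$e^{-h}$ in $P$, so the formula for matchings follows from Theorem~\ref{t:matrix} and Stirling's
formula.

For a permutation $\sigma$, let $\Pi_\sigma$ have ones in the positions $(i,\sigma(i))$, and put
$P(\sigma)=\prod_iP_{i\sigma(i)}$. In a directed Hamilton cycle of $G$, the arcs from rows to columns
form a matching $\sigma$. Contracting them leaves a cyclic permutation of the rows. So the number of
undirected Hamilton cycles is
$$\tfrac12e^{2h}\sum_\sigma P(\sigma)\cyc(\Pi_\sigma P^T).$$
Each $\Pi_\sigma P^T$ is $(L,\eps)$-flat, and $D(\Pi_\sigma P^T)=D(P)$. Choose $\sigma$ at random with
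probability $P(\sigma)/\per P$. By Theorem~\ref{t:matrix}, the number of Hamilton cycles is
asymptotic to
$$\frac{m!\,(m-1)!}{2m^{2m}}\,e^{2h}\;\frac{\ex\det(I-\Pi_\sigma Q^T)}{D(P)}.$$
The first fraction is asymptotic to $\pi e^{-2m}$. We must show that the second tends to 1.

Put $t_k(\sigma)=\tr(\Pi_\sigma Q^T)^k$ and $t_k=\tr(QQ^T)^k$. Then
\begin{equation}\label{logratio}
\log\frac{\det(I-\Pi_\sigma Q^T)}{D(P)}=\sum_{k\ge1}\frac{t_k-t_k(\sigma)}k.
\end{equation}
By~\eqref{traces}, this is always $O(L)$, and the terms with $k>K=\lceil(\log\log m)^2\rceil$ have
sum $o(1)$. We treat the other terms by sampling, in the manner of Hoeffding~\cite{H}.

Fix $k\le K$, and put $\eta=K^{-2}$, $q=\lfloor m^{1/10}/k\rfloor$ and $s=qk$. For a sequence of $k$
cells $(i_1,j_1),\ldots,(i_k,j_k)$ define
$$f=m^k\prod_{a=1}^kQ_{i_{a+1}j_a},\qquad i_{k+1}=i_1,$$
so that $|f|\le L^k=m^{o(1)}$. For a sequence of $s$ cells, let $\bar f$ be the average of $f$ over its
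$q$ consecutive groups of $k$ cells. Hoeffding's inequality says that an average of $q$ independent
variables of modulus at most $L^k$ differs from its mean by more than $\eta$ with probability at most
$$\theta=2\exp\bigl(-q\eta^2/(2L^{2k})\bigr)\le\exp(-m^{1/20}).$$

Choose $i_1,\ldots,i_s$ uniformly, independently of each other and of $\sigma$, and take the cells
$(i_a,\sigma(i_a))$. Given $\sigma$, the mean of $\bar f$ is $t_k(\sigma)$. So with conditional probability at
least $1/2$, the $i_a$ are distinct and $|\bar f-t_k(\sigma)|\le\eta$. On the other hand, by
Lemma~\ref{l:minor}, any given sequence of cells in distinct rows occurs with probability at most
$2\prod_a(P_{i_aj_a}/m)$. This is twice its probability when the cells are drawn independently from the
distribution $P/m$. In that model the mean of $\bar f$ is $\tr(PQ^T)^k=t_k$. Therefore
$$\tfrac12\,\pr\bigl(|t_k(\sigma)-t_k|>2\eta\bigr)\le2\theta.$$
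Thus~\eqref{logratio} is $o(1)$ outside an event of probability at most $4K\exp(-m^{1/20})$. On that
event it is $O(\log^2m)$, so the required expectation tends to 1. \qed

\bigskip
We now turn to the primes. Let $N=2m$. Rows are indexed by the odd $i\le N$ and columns by the even
$j\le N$. Put $\vartheta(k)=\log k$ if $k$ is prime and $\vartheta(k)=0$ otherwise, and let $\Theta$ be the
$m\times m$ matrix $(\vartheta(i+j)/N)$. Let $\Lambda$ be the multiset containing $\varphi(q)$ copies of
$1/\varphi(q)$ for each odd squarefree $q>1$. Its largest member is $1/2$.

We use two classical estimates. Write $e(\beta)=e^{2\pi i\beta}$, $x=2N$, $y=\log^{12}x$, and
$$S(\beta)=\sum_{k\le x}\vartheta(k)e(k\beta),\qquad V(\beta)=\sum_{k\le x}e(k\beta).$$
By Dirichlet's theorem, for each real $\beta$ we can fix a reduced fraction $a/q$ with $q\le x/y$ and
$|\beta-a/q|\le y/(qx)$. If $q>y$, then Vinogradov's estimate~\cite[Theorem 3.1]{V} gives
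\begin{equation}\label{minor}
S(\beta)=O(x/\log^2x).
\end{equation}
If $q\le y$, then the Siegel--Walfisz theorem gives~\cite[Lemma 3.1]{V}, for some $c>0$,
\begin{equation}\label{major}
S(\beta)=\frac{\mu(q)}{\varphi(q)}V(\beta-a/q)+O\bigl(xe^{-c\sqrt{\log x}}\bigr),
\end{equation}
where $\mu$ is the M\"obius function.

\begin{lemma}\label{l:spec}
The sum of the cubes of the singular values of $\Theta$ is $O(1)$. For each fixed $t$, the $t$th largest
singular value of $\Theta-J$ tends to the $t$th largest member of $\Lambda$.
\end{lemma}
\proof
For any function $f$ on $\{1,\ldots,x\}$, the matrix $(f(i+j))$ is a submatrix of the $x\times x$ matrix
defined in the same way with addition mod $x$. The singular values of the latter are
$|\sum_kf(k)e(kb/x)|$ for $b$ mod $x$.

For the first claim it therefore suffices to show that $\sum_b|S(b/x)|^3=O(x^3)$. Parseval's identity gives
$\sum_b|S(b/x)|^2=O(x^2\log x)$, so the terms covered by~\eqref{minor} contribute $o(x^3)$. There are
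$O(y^3)$ other terms, so the errors in~\eqref{major} also contribute $o(x^3)$. For each $a/q$, Parseval's
identity and $|V|\le x$ give $\sum_b|V(b/x-a/q)|^3\le x^3$. The main terms thus contribute
$O(x^3\sum_q\varphi(q)^{-2})=O(x^3)$.

For the second claim, fix an integer $w\ge2$ and let $W$ be the product of the primes up to $w$. Put
$\vartheta_W(k)=W/\varphi(W)$ if $\gcd(k,W)=1$, and $\vartheta_W(k)=0$ otherwise. Then
$$\vartheta_W(k)=\sum_{q'\mid W}\frac{\mu(q')}{\varphi(q')}\sum_{a'}e(-a'k/q'),$$
where $a'$ runs over the reduced residues mod $q'$. The exponential sum of $\vartheta_W$ at $\beta$ is the
corresponding combination of the terms $V(\beta-a'/q')$. If $a'/q'\not\equiv a/q$ mod 1, then $\beta-a'/q'$ is at
distance at least $1/(2qW)$ from the integers, so this term is $O(qW)=o(x)$. A squarefree $q$ that does not
divide $W$ has $\varphi(q)\ge w$. By~\eqref{minor} and~\eqref{major}, the exponential sums of $\vartheta$ and
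$\vartheta_W$ therefore differ by at most $x/w+o(x)$, uniformly in $\beta$. So the matrix
$\Theta_W=(\vartheta_W(i+j)/N)$, which is the expanded template, satisfies
$$\|\Theta-\Theta_W\|\le2/w+o(1).$$
Since $i+j$ is odd, the terms for $q'$ and $2q'$ in $\vartheta_W(i+j)$ are equal when $q'$ is odd. Hence
$$\Theta_W=\sum_{q'\mid W/2}\frac{\mu(q')}{\varphi(q')}\sum_{a'}u_{a'/q'}^{\vphantom T}v_{a'/q'}^T,$$
where $u_\beta=m^{-1/2}(e(-i\beta))_{i\ {\rm odd}}$ and $v_\beta=m^{-1/2}(e(-j\beta))_{j\ {\rm even}}$. The
denominators are odd, so each of these two finite families of vectors is asymptotically orthonormal. The term
$q'=1$ is $J$. So the nonzero singular values of $\Theta_W-J$ tend to the members of $\Lambda$ with $q\mid W/2$. The
other members of $\Lambda$ are at most $1/w$. Each singular value changes by at most the operator norm of a
perturbation, so the claim follows on letting $w\to\infty$. \qed

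\bigskip
\no{\bf Proof of Theorem~\ref{t:circles}\ }
Let $A$ be the biadjacency matrix of $G_N$ multiplied by $(\log N)/N$. Since $p\log^2(N/p)=O(N)$ for $p\le2N$,
$$\|A-\Theta\|_F^2\le N^{-2}\sum_{p\le2N}p\log^2(N/p)=O(1/\log N),$$
the sum being over primes. By Lemma~\ref{l:spec}, $\|A-J\|\to1/2$.

The neighbours of $k$ in $G_N$ correspond, with $O(1)$ exceptions, to the primes between $k$ and $k+N$. By the
prime number theorem with its classical error term, the row or column of $A$ indexed by $k$ has sum
$$1-\frac1{\log N}\int_0^1\log(k/N+t)\,dt+O(\log^{-2}N),$$
uniformly in $k$. In particular, the sum of all entries of $A$ is $m(1-\chi/\log N+O(\log^{-2}N))$, where
$$\chi=\int_0^1\!\!\int_0^1\log(t+t')\,dt\,dt'=2\log2-\tfrac32.$$
Apply Lemma~\ref{l:scale} with $L=\frac12\log N$ and $\delta=O(1/\log N)$. We obtain a scaling
$P=(A_{ij}e^{a_i+b_j})$ with $a_i,b_j=O(\eta)$, where $\eta=\log\log N/\log N$. As $\|A\|_F^2=O(\log N)$, we have
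$\|P-A\|_F=o(1)$, and so $\|P-\Theta\|_F=o(1)$. Thus $P$ is $(\log N,1/4)$-flat for large $N$.
Theorem~\ref{t:bip} now gives
\begin{equation}\label{almost}
C(N)\sim\pi e^{2h(G_N)-N}\sim D(P)M(N)^2/N.
\end{equation}
In particular $C(N)>0$ for all large even $N$.

Put $z=\sum a_i+\sum b_j$. Expanding the exponentials in $m=\sum A_{ij}e^{a_i+b_j}$ gives
$m=\sum A_{ij}+z+O(m\eta^2)$, that is,
$$z=\chi m/\log N+O(m\eta^2).$$
As in the proof of Theorem~\ref{t:bip}, $h(G_N)=m\log(N/\log N)-z$. With~\eqref{almost}, this gives the stated
formula for $\log C(N)$.

It remains to find $D(P)$. First,
$$\|P\|_F^2=\frac{\log N}N\sum P_{ij}e^{a_i+b_j}=\frac{\log N}N\bigl(m+z+O(m\eta^2)\bigr)
=\frac{\log N+\chi}2+o(1).$$
Since $\|Q\|_F^2=\|P\|_F^2-1$, it follows that $\exp(-\|Q\|_F^2)\sim\frac12e^{7/4}N^{-1/2}$. Next let
$\tau_1\ge\tau_2\ge\cdots$ be the singular values of $Q$. Then
$$D(P)=\exp(-\|Q\|_F^2)\prod_t(1-\tau_t^2)e^{\tau_t^2}.$$
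By Lemma~\ref{l:spec} and $\|P-\Theta\|_F=o(1)$, each $\tau_t$ tends to the $t$th largest member of $\Lambda$, and
$\sum\tau_t^3=O(1)$. The logarithm of the product over $t>t_0$ is $O(\sum_{t>t_0}\tau_t^4)=O(\tau_{t_0})$, which is as
small as we please for large $t_0$ and $N$. So the product tends to $\Delta$. Hence $D(P)\sim\kappa N^{-1/2}$,
and~\eqref{almost} completes the proof. \qed

\bigskip
\no{\bf Proof of Theorem~\ref{t:rows}\ }
For even $N$, let $P$ be the scaling found in the preceding proof. In (a), let $\sigma$ send each odd number to its
partner. The matrix $\Pi_\sigma P^T$ is flat, so $\cyc(\Pi_\sigma P^T)>0$ by Theorem~\ref{t:matrix}. A positive term of
this sum is a cyclic order $i_1,\ldots,i_m$ of the odd numbers in which every $\sigma(i_a)+i_{a+1}$ is prime. Then
$i_1,\sigma(i_1),i_2,\sigma(i_2),\ldots$ is the required circle.

For (b), note that by Lemma~\ref{l:minor}, deleting any one row and any one column from $P$ leaves a matrix with a
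flat scaling. By Theorem~\ref{t:matrix} its permanent is positive. So if $N$ is even, the numbers other than $u$ and
$v$ have a pairing with prime sums. Add the pair $\{u,v\}$, apply (a), and cut the circle between $u$ and $v$.

If $N$ is odd, use the matrix $P$ belonging to $N+1$, and let $O$ be the set of odd numbers up to $N$. Deleting row $v$
and column $N+1$ gives, as above, a bijection $\sigma$ from $O\setminus\{v\}$ to the even numbers below $N$ such that every
$i+\sigma(i)$ is prime. Let $P''$ be a flat scaling of the matrix obtained from $P$ by deleting row $u$ and column $N+1$.
Define a matrix $B$, indexed by $O\setminus\{v\}$, by
$$B_{ii'}=P''_{i'\sigma(i)}\quad(i'\ne u),\qquad B_{iu}=P''_{v\sigma(i)}.$$
This is the transpose of $P''$ with its rows and columns permuted, so it is flat and $\cyc B>0$. A positive term gives
a cyclic order $i_1=u,i_2,\ldots,i_t$ of $O\setminus\{v\}$, and then
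$$u,\ \sigma(i_1),\ i_2,\ \sigma(i_2),\ \ldots,\ i_t,\ \sigma(i_t),\ v$$
is a prime row. \qed

\begin{thebibliography}{99}
\bibitem{CFG} H.-B. Chen, H.-L. Fu and J.-Y. Guo, Hamiltonicity in prime sum graphs,
{\em Graphs Combin.} {\bf 37} (2021), 209--219.
\bibitem{CK} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs,
{\em Combinatorica} {\bf 29} (2009), 299--326.
\bibitem{DW} A. Divoux and S. Wang, The maximum number of Hamiltonian cycles in tournaments,
arXiv:2610.23755.
\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov,
Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.
\bibitem{F} A. Filz, Problem 1046, {\em J. Recreational Math.} {\bf 14} (1982), 64.
\bibitem{Fi} J. Fink, Perfect matchings extend to Hamilton cycles in hypercubes,
{\em J. Combin. Theory Ser. B} {\bf 97} (2007), 1074--1076.
\bibitem{GJ} I. P. Goulden and D. M. Jackson, The enumeration of directed closed Euler trails and
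directed Hamiltonian circuits by Lagrangian methods, {\em European J. Combin.} {\bf 2} (1981), 131--135.
\bibitem{GG} L. E. Greenfield and S. J. Greenfield, Some problems of combinatorial number theory
related to Bertrand's postulate, {\em J. Integer Seq.} {\bf 1} (1998), Article 98.1.2.
\bibitem{G} R. K. Guy, {\em Unsolved Problems in Number Theory}, 3rd ed., Springer, 2004.
\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables,
{\em J. Amer. Statist. Assoc.} {\bf 58} (1963), 13--30.
\bibitem{K} M. Krivelevich, On the number of Hamilton cycles in pseudo-random graphs,
{\em Electron. J. Combin.} {\bf 19}(1) (2012), P25.
\bibitem{M} P. McCullagh, An asymptotic approximation for the permanent of a doubly stochastic matrix,
{\em J. Stat. Comput. Simul.} {\bf 84} (2014), 404--414.
\bibitem{V} R. C. Vaughan, {\em The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.
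\bibitem{W} N. C. Wormald, Tournaments with many Hamilton cycles, arXiv:2610.16245.
\end{thebibliography}
\end{document}
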